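\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\rt}{\longrightarrow}
\newcommand{\st}{\stackrel}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\mmod}{\mathrm{mod}\mbox{-}}
\newcommand{\Mod}{\mathrm{Mod}\mbox{-}}
\newcommand{\prj}{\mathrm{prj}\mbox{-}}
\newcommand{\Gprj}{\mathrm{Gprj}\mbox{-}}
\newcommand{\sGprj}{\underline{\mathrm{Gprj}}\mbox{-}}
\newcommand{\nGprj}{n\Z\mbox{-}\Gprj}
\newcommand{\nsGprj}{n\Z\mbox{-}\sGprj}
\newcommand{\add}{\mathrm{add}\mbox{-}}
\newcommand{\Add}{\mathrm{Add}\mbox{-}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pd}{\operatorname{pd}}
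\newcommand{\Findim}{\operatorname{Fin.dim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[$n\Z$-cluster tilting and Gorenstein projective modules]{$n\Z$-cluster tilting subcategories of Gorenstein projective modules over arbitrary artin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\La$ be an artin algebra and $\CC$ be an $n\Z$-cluster tilting subcategory of $\mmod\La$. We show that the Gorenstein projective modules in $\CC$ always form an $n\Z$-cluster tilting subcategory of $\Gprj\La$ and of its stable category. This was previously known for Iwanaga-Gorenstein algebras. The result holds in all Krull-Schmidt exact categories with enough projectives, and it fails for $n$-cluster tilting subcategories in general. If $\CC$ has only $t$ non-projective indecomposable objects, we show that a module $X$ is Gorenstein projective as soon as $\Ext^i_\La(X,\La)=0$ for $1\leq i\leq nt$, and that the big finitistic dimension of $\La$ is at most $nt$. Both bounds are optimal. Moreover, $\La$ is then virtually Gorenstein and, if it is an algebra over a field, satisfies the Auslander-Reiten conjecture.
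\end{abstract}

\maketitle

\section{Introduction}
Let $\La$ be an artin algebra and $n$ be a positive integer. In Iyama's higher Auslander-Reiten theory \cite{I,I1}, the category $\mmod\La$ of finitely generated right $\La$-modules is replaced by an $n$-cluster tilting subcategory. This is a functorially finite subcategory $\CC$ with $\CC=\CC^{\perp_n}={}^{\perp_n}\CC$, where
\[\CC^{\perp_n}=\{X\mid \Ext^i(\CC,X)=0 \text{ for } 0<i<n\},\]
\[{}^{\perp_n}\CC=\{X\mid \Ext^i(X,\CC)=0 \text{ for } 0<i<n\}.\]
Following Iyama and Jasso \cite{IJ}, $\CC$ is called $n\Z$-cluster tilting if in addition $\Ext^i(\CC,\CC)=0$ whenever $n$ does not divide $i$.

Asadollahi, Hafezi and Sadeghi \cite{AHS} initiated Gorenstein homological algebra inside such a subcategory. They introduced the category $\nGprj\CC$ of $n\Z$-Gorenstein projective modules, as a higher analogue of the category $\Gprj\La$ of Gorenstein projective modules. Their main theorem \cite[Theorem 1]{AHS} says that, if $\La$ is Iwanaga-Gorenstein, then $\nGprj\CC$ is $n\Z$-cluster tilting in $\Gprj\La$ and in the stable category $\sGprj\La$. Kvamme \cite{K} proved that $\CC$ always induces an $n\Z$-cluster tilting subcategory of the singularity category. He deduced from this that $\CC\cap\Gprj\La$ is $n\Z$-cluster tilting in $\Gprj\La$ for Iwanaga-Gorenstein algebras, and gave a version for exact categories under a corresponding assumption \cite[Section 7]{K}. To our knowledge these are the most general results of this kind.

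Both arguments depend on the Gorenstein hypothesis. The first uses that every module in $\CC$ has finite Gorenstein projective dimension. The second uses that $\sGprj\La$ is the whole singularity category, whereas in general it is only a triangulated subcategory. Our main result is that the hypothesis can be dropped.

\medskip
\noindent{\bf Theorem 1.} Let $\La$ be any artin algebra and $\CC$ be an $n\Z$-cluster tilting subcategory of $\mmod\La$. Then $\nGprj\CC=\CC\cap\Gprj\La$, and the following hold.
\begin{itemize}
\item[$(1)$] The minimal left and the minimal right $\CC$-approximation of a Gorenstein projective module are Gorenstein projective.
\item[$(2)$] $\nGprj\CC$ is $n\Z$-cluster tilting in the exact category $\Gprj\La$.
\item[$(3)$] $\nsGprj\CC$ is $n\Z$-cluster tilting in the triangulated category $\sGprj\La$.
\end{itemize}
\medskip

We prove this in Theorem \ref{Main} for every Krull-Schmidt exact category with enough projectives, together with the analogues of $(1)$ and $(2)$ for the objects $X$ having no higher extensions by projectives. Earlier proofs approximate the objects of $\CC$ by Gorenstein projectives. We go in the opposite direction and approximate a Gorenstein projective $G$ by an object $A$ of $\CC$. The key point is that $G\to A$ lifts along the last map of any $n$-exact sequence that starts in a projective and ends in $A$. If the approximation is minimal, this forces $\Ext^n(A,\La)=0$, and the argument can be iterated.

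It follows that $\nGprj\CC$ is always a Frobenius $n$-exact category and an $n$-resolving subcategory of $\CC$, as was shown in \cite{AHS} for Iwanaga-Gorenstein algebras. It also follows that $\CC$ detects whether $\La$ has any non-projective Gorenstein projective modules at all.

The proof is quantitative and also applies to infinitely generated modules. This leads to our second theorem.

\medskip
\noindent{\bf Theorem 2.} Let $\La$ be an artin algebra with an $n\Z$-cluster tilting module $M$, and let $t$ be the number of isomorphism classes of non-projective indecomposable summands of $M$.
\begin{itemize}
\item[$(1)$] An arbitrary $\La$-module $X$ is Gorenstein projective if and only if $\Ext^i_\La(X,\La)=0$ for $1\leq i\leq nt$.
\item[$(2)$] $\La$ is virtually Gorenstein.
\item[$(3)$] The big finitistic dimensions of $\La$ and of $\La^{\op}$ are at most $nt$.
\item[$(4)$] If $\La$ is a finite dimensional algebra over a field, then it satisfies the Auslander-Reiten conjecture.
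\end{itemize}
\medskip

For $n=1$ these are familiar properties of algebras of finite representation type. For $n=2$ the representation dimension of $\La$ is at most three, so its little finitistic dimension is finite by Igusa and Todorov \cite{IT}; see also \cite{ZZ} for the Auslander-Reiten conjecture over Igusa-Todorov algebras. None of the four properties holds for all algebras, even without the bounds: see \cite{RZ} for $(1)$, \cite{BK} for $(2)$, and the recent preprints \cite{O1,O2} for $(3)$ and $(4)$. A preprint of Li \cite{Li} states that, over a virtually Gorenstein algebra, the vanishing of all $\Ext^i_\La(X,\La)$ with $i>0$ implies Gorenstein projectivity. We do not use any of these results.

The last section contains three examples. For every $n$ we give an algebra that is not Iwanaga-Gorenstein and whose Gorenstein projective modules are determined by Theorem 1. We give an Iwanaga-Gorenstein algebra with a $2$-cluster tilting module such that $\Gprj\La$ has no $2$-cluster tilting subcategory at all. Finally, we show that both bounds in Theorem 2 are attained for all $n$ and $t$.

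\medskip
\noindent{\bf Conventions.} Throughout, $\CE$ is an idempotent complete exact category with enough projectives, and $\CP$ is its subcategory of projective objects; see \cite{Bue}. The main cases are $\mmod\La$ and the category $\Mod\La$ of all right $\La$-modules. Subcategories are full, additive and closed under isomorphisms. Exact sequences are obtained by splicing conflations. We write $\underline{\CE}$ for the stable category modulo $\CP$, $\sHom$ for its morphism groups and $\Om$ for the syzygy functor. For a module $M$, $\add M$, resp. $\Add M$, consists of the summands of finite, resp. arbitrary, direct sums of copies of $M$.

\section{Cluster tilting subcategories}
In this section we collect the facts on resolutions that will be needed later. They are essentially known. We include short proofs, since we use them in exact categories.

\begin{definition}
A subcategory $\CC$ of $\CE$ is $n$-cluster tilting if it is functorially finite, generating and cogenerating, and $\CC=\CC^{\perp_n}={}^{\perp_n}\CC$. It is $n\Z$-cluster tilting if moreover $\Ext^i(\CC,\CC)=0$ for $i\notin n\Z$. The same definition, without the generating and cogenerating conditions, is used in triangulated categories.
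\end{definition}

By a \emph{$\CC$-coresolution}, resp. a \emph{$\CC$-resolution}, of $X$ we always mean an exact sequence
\[0\to X\to C^0\to\cdots\to C^{n-1}\to 0,\quad\text{resp.}\quad 0\to C_{n-1}\to\cdots\to C_0\to X\to 0,\]
with exactly $n$ terms from $\CC$, some of which may be zero.

\begin{proposition}[{\cite[Proposition 4.4]{K}}]\label{Criterion}
Let $\CC$ be a subcategory of an exact category. Assume that $\CC$ is closed under summands and that $\Ext^i(\CC,\CC)=0$ for $0<i<n$. Then $\CC$ is $n$-cluster tilting if and only if every object has a $\CC$-resolution and a $\CC$-coresolution.
\end{proposition}

\begin{lemma}\label{Approx}
Let $\CC$ be an $n$-cluster tilting subcategory of $\CE$. The following statements hold, and so do the duals of $(i)$ and $(ii)$.
\begin{itemize}
\item[$(i)$] Every $\CC$-coresolution is $\Hom(-,\CC)$-exact. In particular, its first map is a left $\CC$-approximation.
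\item[$(ii)$] Every left $\CC$-approximation is an inflation. If $0\to X^j\to C^j\to X^{j+1}\to 0$, for $0\leq j\leq n-2$, are conflations given by left $\CC$-approximations, then $X^{n-1}\in\CC$.
\item[$(iii)$] $\CP\subseteq\CC$. If $\CC$ is $n\Z$-cluster tilting, then every $n$-th syzygy of an object of $\CC$ belongs to $\CC$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Break the coresolution into conflations $0\to X^j\to C^j\to X^{j+1}\to 0$, with $X^{n-1}=C^{n-1}$. Descending induction on $j$ gives $\Ext^i(X^j,\CC)=0$ for $1\leq i\leq j$. In particular $\Ext^1(X^j,\CC)=0$ for $j\geq1$.

$(ii)$ Some inflation into an object of $\CC$ factors through the approximation, so the latter is an inflation, since $\CE$ is idempotent complete. The approximation property gives $\Ext^1(X^{j+1},\CC)=0$. Ascending induction on $j$ then gives $\Ext^i(X^j,\CC)=0$ for $1\leq i\leq j\leq n-1$. Hence $X^{n-1}\in{}^{\perp_n}\CC=\CC$.

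$(iii)$ Use $\CC={}^{\perp_n}\CC$ and $\Ext^i(\Om^nC,-)\simeq\Ext^{i+n}(C,-)$ for $i>0$.
\end{proof}

\begin{remark}\label{Horseshoe}
Let $0\to Y_r\to\cdots\to Y_0\to0$ be exact. Apply the horseshoe lemma to each of its conflations. For suitable choices of the syzygies we get an exact sequence
\[0\rt\Om^nY_r\rt\cdots\rt\Om^nY_0\rt0,\]
whose maps represent the images of the original maps under $\Om^n$. If $Y_r$ is projective, we may use its trivial resolution, and then $\Om^nY_r=0$.
\end{remark}

The next lemma is a form of the mapping cone construction of Auslander and Buchweitz \cite{ABu}.

\begin{lemma}\label{Cone}
Suppose that we are given exact sequences
\[0\to B\to U\st{u}{\to}K\to0,\qquad 0\to K\st{\kappa}{\to}P_{n-2}\to\cdots\to P_0\to A\to0,\]
\[0\to U\st{\iota}{\to}Y^0\to\cdots\to Y^{n-1}\to0,\]
where the $P_i$ are projective and the last sequence is $\Hom(-,\CP)$-exact. Then there is an exact sequence
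\[0\to B\to Y^0\to Y^1\oplus P_{n-2}\to\cdots\to Y^{n-1}\oplus P_0\to A\to0\]
that is Yoneda equivalent to $0\to B\to U\st{\kappa u}{\rt}P_{n-2}\to\cdots\to P_0\to A\to0$.
\end{lemma}

\begin{proof}
For $n=1$ we have $K=A$ and $U\simeq Y^0$, so let $n\geq2$. By $\Hom(-,\CP)$-exactness, $u$ extends to a chain map $\varphi$ from the third sequence to the second. Its mapping cone
\[0\to U\to Y^0\oplus K\to Y^1\oplus P_{n-2}\to\cdots\to Y^{n-1}\oplus P_0\to A\to0,\]
with differential $(y,p)\mapsto(-dy,\varphi y+dp)$, is exact. The cokernel $Z$ of its first map is the push-out of $\iota$ and $u$. Hence there is a conflation $0\to B\to Y^0\to Z\to0$, and splicing gives the required sequence. The map $\iota$ and the inclusions of the $P_i$ form a morphism between the two $n$-fold extensions that is the identity on $B$ and on $A$.
\end{proof}

For module categories, the following consequence is due to Iyama \cite[A.1]{I}.

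\begin{corollary}\label{Yoneda}
Let $\CC$ be an $n$-cluster tilting subcategory of $\CE$ and $A,B\in\CC$. Every element of $\Ext^n(A,B)$ is represented by an exact sequence with all terms in $\CC$.
\end{corollary}

\begin{proof}
The element comes from a conflation $0\to B\to U\to\Om^{n-1}A\to0$. Apply Lemma \ref{Cone} to a $\CC$-coresolution of $U$, which is $\Hom(-,\CP)$-exact by Lemma \ref{Approx}.
\end{proof}

\section{$n\Z$-Gorenstein projective objects without the Gorenstein hypothesis}
Our aim in this section is to prove Theorem 1. Throughout the section, $\CC$ is an $n\Z$-cluster tilting subcategory of $\CE$.

Let ${}^{\perp}\CP$ consist of the objects $X$ with $\Ext^i(X,\CP)=0$ for all $i>0$. An object $X$ is Gorenstein projective if it is the cycle $Z^0$ of an exact, $\Hom(-,\CP)$-exact complex of projectives. Equivalently, there are conflations $0\to X^j\to Q^j\to X^{j+1}\to0$, for $j\geq0$, with $X^0=X$, $Q^j\in\CP$ and $X^j\in{}^{\perp}\CP$. These objects form a Frobenius exact category $\Gprj\CE$ whose projective-injective objects are those of $\CP$.

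Both ${}^{\perp}\CP$ and $\Gprj\CE$ are resolving: they contain $\CP$ and are closed under summands, extensions and kernels of deflations. See \cite[Proposition 5.1]{AR1}, whose proof works in $\CE$. In particular, their extension groups agree with those of $\CE$.

\begin{lemma}[{\cite[Proposition 2.43]{AB}, see also \cite[Section 2]{K}}]\label{FF}
Assume that $\Ext^i(X,\CP)=0$ for $1\leq i\leq m$. Then, for all $Y$ and $1\leq i\leq m$, the map $\Om^i:\sHom(X,Y)\to\sHom(\Om^iX,\Om^iY)$ is bijective, and $\Ext^i(X,Y)\simeq\sHom(\Om^iX,Y)$.
\end{lemma}

\begin{lemma}\label{Tower}
Let $m\geq1$ and let $A_0,A_1,\ldots$ be objects of ${}^{\perp}\CP$ such that $\Om^mA_{k+1}\simeq A_k$ in $\underline{\CE}$ for all $k$. Then $A_0$ is Gorenstein projective.
\end{lemma}

\begin{proof}
After inserting the intermediate syzygies, we may assume that $m=1$. Let $B$ be stably isomorphic to $A_k$. Then there is a conflation $0\to B\oplus Q'\to Q\to A_{k+1}\to0$ with $Q,Q'\in\CP$. The cokernel $B'$ of the inflation $B\to Q$ fits into a conflation $0\to Q'\to B'\to A_{k+1}\to0$, which splits. So $B'$ is stably isomorphic to $A_{k+1}$, and in particular lies in ${}^{\perp}\CP$. Start with $B=A_0$ and iterate.
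\end{proof}

\begin{definition}[{\cite[Definition 3.2]{AHS}}]
An object is $n\Z$-Gorenstein projective if it is the cycle $Z^0$ of an exact, $\Hom(-,\CP)$-exact complex of projectives with $Z^{in}\in\CC$ for all $i\in\Z$. These objects form the subcategory $\nGprj\CC$.
\end{definition}

A \emph{$\CC$-envelope} is a left $\CC$-approximation $g:X\to A$ such that every endomorphism $e$ of $A$ with $eg=g$ is invertible. If $\CE$ is Krull-Schmidt, every object has a $\CC$-envelope; see \cite{KS}.

\begin{theorem}\label{Main}
Assume that every object of $\CE$ has a $\CC$-envelope. Let $\CX$ be either $\Gprj\CE$ or ${}^{\perp}\CP$.
\begin{itemize}
\item[$(i)$] The $\CC$-envelope of an object $X\in\CX$ lies in $\CX$, and $X$ has a right $\CC$-approximation that lies in $\CX$.
\item[$(ii)$] $\CC\cap\CX$ is an $n\Z$-cluster tilting subcategory of the exact category $\CX$.
\item[$(iii)$] $\nGprj\CC=\CC\cap\Gprj\CE$, and $\nsGprj\CC$ is an $n\Z$-cluster tilting subcategory of $\sGprj\CE$.
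\end{itemize}
\end{theorem}

A minimal right approximation is a summand of any right approximation, so Theorem 1 is the case $\CE=\mmod\La$. The proof requires three propositions. The first is the lifting property mentioned in the introduction.

\begin{proposition}\label{Lifting}
Let
\[0\rt Q\rt Y_n\rt\cdots\rt Y_1\st{p}{\rt}A\rt0\]
be an exact sequence with $Q\in\CP$ and $Y_1,\ldots,Y_n,A\in\CC$. If $\Ext^i(X,\CP)=0$ for $1\leq i\leq n$, then every morphism $f:X\to A$ factors through $p$.
\end{proposition}

\begin{proof}
By Remark \ref{Horseshoe} there is an exact sequence
\[0\rt\Om^nY_n\rt\cdots\rt\Om^nY_1\st{\Om^np}{\rt}\Om^nA\rt0.\]
All its terms lie in $\CC$. Since $Q$ has disappeared, it is a $\CC$-resolution of $\Om^nA$. By the dual of Lemma \ref{Approx}$(i)$, $\Om^np$ is a right $\CC$-approximation of $\Om^nA\in\CC$. So it has a section $s$.

By Lemma \ref{FF} there is $h:X\to Y_1$ with $\Om^nh=s\circ\Om^nf$ in $\underline{\CE}$. Then $\Om^n(ph)=\Om^nf$, and the same lemma shows that $f-ph$ factors through a projective. As $p$ is a deflation, $f-ph$ factors through $p$, and hence so does $f$.
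\end{proof}

We call a morphism $g:X\to A$ of $\underline{\CE}$ a \emph{stable envelope} if it is a $\underline{\CC}$-envelope in $\underline{\CE}$. Stable envelopes are unique up to isomorphism in $\underline{\CE}$.

Every $\CC$-envelope $g:X\to A$ is a stable envelope. Indeed, suppose that $eg-g=ba$ with $a:X\to Q$, $b:Q\to A$ and $Q\in\CP$. Since $Q\in\CC$, we can write $a=a'g$. Then $(e-ba')g=g$, so $e-ba'$ is invertible, and $e$ is invertible in $\underline{\CE}$.

For $k\geq1$ put
\[\CX_k=\{X\in\CE\mid\Ext^i(X,\CP)=0\text{ for }1\leq i\leq kn\}.\]

\begin{proposition}\label{Envelope}
Let $g:X\to A$ be a stable envelope with $X\in\CX_k$. Then $A\in\CX_k$, and $\Om^ng:\Om^nX\to\Om^nA$ is a stable envelope.
\end{proposition}

\begin{proof}
We first show that $A\in\CX_1$. As $A\in\CC$, only $\Ext^n$ has to be considered. Let $Q\in\CP$ and $\xi\in\Ext^n(A,Q)$. By Corollary \ref{Yoneda}, $\xi$ is represented by a sequence as in Proposition \ref{Lifting}. So $g=ph$ for some $h:X\to Y_1$. Since $Y_1\in\CC$, we have $h=h'g$ in $\underline{\CE}$ for some $h':A\to Y_1$. Thus $ph'g=g$, and $ph'$ is invertible in $\underline{\CE}$. The functor $\Ext^n(-,Q)$ is defined on $\underline{\CE}$, so $(ph')^*$ is an automorphism of $\Ext^n(A,Q)$. But $p^*\xi=0$, because $p$ is the last map of a sequence representing $\xi$. Hence $\xi=0$.

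Next we show that $\Om^ng$ is a left $\underline{\CC}$-approximation. Let $g_0:X\to C^0$ be the first map of a $\CC$-coresolution of $X$. By Remark \ref{Horseshoe}, $\Om^ng_0$ is the first map of a $\CC$-coresolution of $\Om^nX$. So it is a left approximation, by Lemma \ref{Approx}$(i)$. Since $g_0$ factors through $g$, the map $\Om^ng_0$ factors through $\Om^ng$. Therefore $\Om^ng$ is a left approximation too.

To prove minimality, suppose that $e\circ\Om^ng=\Om^ng$ in $\underline{\CE}$. Lemma \ref{FF} for $A$ gives $e=\Om^ne_0$ with $e_0\in\sHom(A,A)$. Lemma \ref{FF} for $X$ gives $e_0g=g$. So $e_0$, and hence $e$, is invertible.

Finally, if $k>1$, then $\Om^nX\in\CX_{k-1}$. By induction $\Om^nA\in\CX_{k-1}$. Together with $A\in\CX_1$, this gives $A\in\CX_k$.
\end{proof}

\begin{proposition}\label{Cores}
Assume that every object of $\CE$ has a $\CC$-envelope. Let $\CX$ be one of $\CX_k$, ${}^{\perp}\CP$ and $\Gprj\CE$, and let $X\in\CX$. If
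\[0\rt X\st{g}{\rt}A\rt X'\rt0\]
is the conflation given by the $\CC$-envelope of $X$, then $A$ and $X'$ belong to $\CX$. Consequently, $X$ has a $\CC$-coresolution all of whose terms and cycles belong to $\CX$.
\end{proposition}

\begin{proof}
Let $X\in\CX_k$. Then $A\in\CX_k$ by Proposition \ref{Envelope}. Since $\CP\subseteq\CC$, the map $\Hom(g,Q)$ is surjective for every $Q\in\CP$, so $\Ext^1(X',Q)=0$. For $2\leq i\leq kn$, the exact sequence
\[\Ext^{i-1}(X,Q)\rt\Ext^i(X',Q)\rt\Ext^i(A,Q)\]
gives $\Ext^i(X',Q)=0$. Hence $X'\in\CX_k$. This also settles the case of ${}^{\perp}\CP=\bigcap_k\CX_k$.

Now let $X$ be Gorenstein projective. Choose Gorenstein projective objects $G_0=X,G_1,\ldots$ with $\Om^nG_{k+1}\simeq G_k$, and let $G_k\to A_k$ be their $\CC$-envelopes. By the first paragraph, $A_k\in{}^{\perp}\CP$. By Proposition \ref{Envelope}, $\Om^nG_{k+1}\to\Om^nA_{k+1}$ is a stable envelope. Uniqueness of stable envelopes gives $\Om^nA_{k+1}\simeq A_k$ in $\underline{\CE}$. So $A=A_0$ is Gorenstein projective, by Lemma \ref{Tower}.

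To deal with $X'$, take a conflation $0\to X\to Q\to X^1\to0$ with $Q\in\CP$ and $X^1\in\Gprj\CE$. The push-out $W$ of $X\to A$ and $X\to Q$ fits into conflations
\[0\to A\to W\to X^1\to0\qquad\text{and}\qquad0\to Q\to W\to X'\to0.\]
The first shows that $W$ is Gorenstein projective. The second splits, as $\Ext^1(X',Q)=0$. So $X'$ is Gorenstein projective.

The last assertion follows by iteration and Lemma \ref{Approx}$(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $X\in\CX$. By Proposition \ref{Cores}, the $\CC$-envelope of $X$ lies in $\CX$, and $X$ has a $(\CC\cap\CX)$-coresolution in the exact category $\CX$. The same is true of $\Om^{n-1}X\in\CX$, say
\[0\rt\Om^{n-1}X\rt Y^0\rt\cdots\rt Y^{n-1}\rt0.\]
Lemma \ref{Cone}, with $B=0$ and $U=K=\Om^{n-1}X$, gives an exact sequence
\[0\to Y^0\to Y^1\oplus P_{n-2}\to\cdots\to Y^{n-1}\oplus P_0\to X\to0.\]
Its cycles lie in $\CX$, since $\CX$ is closed under kernels of deflations. So it is a $(\CC\cap\CX)$-resolution of $X$ in $\CX$. Its last map is a right $\CC$-approximation, by the dual of Lemma \ref{Approx}$(i)$. This proves $(i)$. The extension groups of $\CX$ are those of $\CE$, so $(ii)$ follows from Proposition \ref{Criterion}.

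The equality in $(iii)$ comes from the computation in \cite[Proposition 3.9]{AHS}, which does not need the Gorenstein hypothesis made there. Let $G\in\CC\cap\Gprj\CE$ be the cycle $Z^0$ of an exact, $\Hom(-,\CP)$-exact complex of projectives, and let $i>0$. Then $Z^{-in}\in\CC$ by Lemma \ref{Approx}$(iii)$. For $C\in\CC$ and $0<j<n$, Lemma \ref{FF} gives
\[\Ext^j(Z^{in},C)\simeq\sHom(\Om^jZ^{in},C)\simeq\sHom(\Om^jG,\Om^{in}C)\simeq\Ext^j(G,\Om^{in}C)=0.\]
So $Z^{in}\in\CC$, and $G\in\nGprj\CC$. The other inclusion is clear.

Let $\Sigma$ be the suspension of $\sGprj\CE$. Approximations pass to the stable category, and $\sHom(G,\Sigma^iG')\simeq\Ext^i(G,G')$ for $i>0$. So $(ii)$ implies that $\nsGprj\CC$ is $n$-cluster tilting in $\sGprj\CE$. By its definition it is closed under $\Sigma^{n}$ and $\Sigma^{-n}$. Hence it is $n\Z$-cluster tilting.
\end{proof}

We return to artin algebras, and write ${}^{\perp}\La$ for ${}^{\perp}\CP\subseteq\mmod\La$. By \cite[Definition 4.1]{AHS}, a subcategory of $\CC$ is \emph{$n$-resolving} if it has the following three properties: it contains $\prj\La$; every surjection between its objects is the last map of an $n$-exact sequence with terms in it; and every $n$-fold extension between its objects is Yoneda equivalent to an $n$-exact sequence with terms in it. Parts $(i)$ and $(ii)$ below remove the Gorenstein hypothesis from \cite[Corollary 3.17, Theorems 3.18$(i)$ and 4.6]{AHS}.

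\begin{corollary}
Let $\La$ be an artin algebra and $\CC$ be an $n\Z$-cluster tilting subcategory of $\mmod\La$.
\begin{itemize}
\item[$(i)$] $\nGprj\CC$ is a Frobenius $n$-exact category, and $\nsGprj\CC$ is $(n+2)$-angulated.
\item[$(ii)$] $\nGprj\CC$ is an $n$-resolving subcategory of $\CC$.
\item[$(iii)$] $\Gprj\La=\prj\La$ if and only if $\nGprj\CC=\prj\La$.
\item[$(iv)$] ${}^{\perp}\La=\Gprj\La$ if and only if $\CC\cap{}^{\perp}\La\subseteq\Gprj\La$.
\end{itemize}
\end{corollary}

\begin{proof}
$(i)$ Combine Theorem \ref{Main} with \cite[Theorem 5.16]{Ja} and \cite[Theorem 1]{GKO}.

$(ii)$ Exact sequences with $n+2$ terms, all in $\CC$, are $n$-exact by Lemma \ref{Approx}$(i)$ and its dual. The kernel of a surjection in $\nGprj\CC$ is Gorenstein projective, so it has an $(\nGprj\CC)$-resolution. This gives the second property. The third is Corollary \ref{Yoneda} for the $n$-cluster tilting subcategory $\nGprj\CC$ of $\Gprj\La$.

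$(iii)$ and $(iv)$ Every module in $\CX=\Gprj\La$, resp. $\CX={}^{\perp}\La$, has a $(\CC\cap\CX)$-coresolution. Both $\prj\La$ and $\Gprj\La$ are closed under kernels of surjections.
\end{proof}

\begin{remark}
Applying the duality $D$ to Theorem 1 for $\La^{\op}$, we see that the Gorenstein injective modules in $\CC$ are $n\Z$-cluster tilting among all finitely generated Gorenstein injective modules. We do not know whether Theorem \ref{Main}$(ii)$ holds in exact categories where $\CC$-envelopes do not exist.
\end{remark}

\section{$n\Z$-cluster tilting modules}
In this section we prove Theorem 2. So $\La$ is an artin algebra, $\CC=\add M$ is an $n\Z$-cluster tilting subcategory of $\mmod\La$, and $t$ is the number of its non-projective indecomposable objects. If $t=0$, then $\La$ is self-injective, so ${}^{\perp_n}\CC=\mmod\La$ and $\La$ is semisimple. We therefore assume that $t\geq1$.

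The first step is to pass to $\Mod\La$. That $\Add M$ is $n$-cluster tilting there is due to Ebrahimi and Nasr-Isfahani \cite{EN}, and the existence of envelopes can also be found in \cite{KS}.

\begin{lemma}\label{Big}
$\Add M$ is an $n\Z$-cluster tilting subcategory of $\Mod\La$, and every module has an $\Add M$-envelope. Every module in $\Add M$ is a direct sum of indecomposable summands of $M$.
\end{lemma}

\begin{proof}
The artin algebra $\Ga=\End_\La(M)$ has global dimension at most $n+1$ by \cite{I1}, and $\Hom_\La(M,-)$ identifies $\Add M$ with the projective $\Ga$-modules. This gives the last assertion. Since $\Ext^i_\La(M,-)$ commutes with direct sums, we have $\Ext^i_\La(\Add M,\Add M)=0$ for $i\notin n\Z$.

Let $X\in\Mod\La$. All injective modules lie in $\Add M$. So an injective copresentation of $X$ shows that $\Hom_\La(M,X)$ is a second syzygy over $\Ga$, and its projective dimension is at most $n-1$. As $M$ is a generator, this yields a $\Hom_\La(M,-)$-exact $\Add M$-resolution of $X$. Apply the dual of Lemma \ref{Cone}, with $B=0$, to such a resolution of the $(n-1)$-th cosyzygy of $X$. This yields an $\Add M$-coresolution of $X$. By Proposition \ref{Criterion}, $\Add M$ is $n\Z$-cluster tilting.

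Let $0\to X\st{g}{\to}C^0\st{d}{\to}C^1$ be the beginning of a coresolution, with $C^1=0$ if $n=1$. Since $\rad\Ga$ is nilpotent, a map between projective $\Ga$-modules is the direct sum of an isomorphism and a map with image in the radical. After cancelling the isomorphism, we may assume that $\Hom_\La(M,d)$ has image in the radical. If $eg=g$, then $1-e$ factors through $d$, by Lemma \ref{Approx}$(i)$. So $1-e$ is nilpotent and $e$ is invertible.
\end{proof}

\begin{lemma}\label{Periodic}
Let $A$ be a non-projective indecomposable summand of $M$ such that $\Ext^i_\La(A,\La)=0$ for $1\leq i\leq nt$. Then $A$ is $\Om$-periodic and Gorenstein projective.
\end{lemma}

\begin{proof}
By Lemma \ref{FF}, the $t+1$ objects $A,\Om^nA,\ldots,\Om^{nt}A$ of $\underline{\CC}$ have isomorphic endomorphism rings, so they are all indecomposable. Hence $\Om^{na}A\simeq\Om^{nb}A$ for some $0\leq a<b\leq t$. Put $m=n(b-a)$. The functors $\Ext^i_\La(-,\La)$ with $1\leq i\leq na$ vanish on both $A$ and $\Om^mA$. So $\Om^{na}$ is fully faithful on these two objects, and $A\simeq\Om^mA$ in the stable category. Since $m\leq nt$, it follows that $A\in{}^{\perp}\La$. Now apply Lemma \ref{Tower} with $A_k=A$ for all $k$.
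\end{proof}

\begin{proof}[Proof of Theorem 2$(1)$ and $(2)$]
Let $X\in\Mod\La$ satisfy $\Ext^i_\La(X,\La)=0$ for $1\leq i\leq nt$. Over an artin algebra every projective module is a summand of a product of copies of $\La$. So $X$ belongs to the subcategory $\CX_t$ of $\CE=\Mod\La$. By Lemma \ref{Big} and Proposition \ref{Cores}, there is an exact sequence
\begin{equation}\label{BigCores}
0\rt X\rt C^0\rt\cdots\rt C^{n-1}\rt0
\end{equation}
with $C^j\in\Add M\cap\CX_t$. By Lemmas \ref{Big} and \ref{Periodic}, each $C^j$ is a direct sum of modules from $\Gprj\La$. Gorenstein projective modules are closed under direct sums and kernels of surjections, so $X$ is Gorenstein projective. If $X$ is finitely generated, the same argument in $\mmod\La$ gives $X\in\Gprj\La$. The converse in $(1)$ is trivial.

For $(2)$ we use the characterization of Beligiannis and Krause \cite[Theorem 5]{BK}: $\La$ is virtually Gorenstein if and only if every Gorenstein projective module belongs to the class $\CL$ of filtered colimits of modules in $\Gprj\La$. The terms $C^j$ of \eqref{BigCores} lie in $\CL$. So it is enough to check that $\CL$ is closed under kernels of surjections.

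By Lenzing's criterion \cite{Le}, a module $Y$ lies in $\CL$ if and only if every map from a finitely generated module to $Y$ factors through $\Gprj\La$. Let $0\to Y\to A\st{\pi}{\to}B\to0$ be exact with $A,B\in\CL$, and let $f:F\to Y$ be a map with $F\in\mmod\La$. Write the composite $F\to A$ as $F\st{a}{\to}G_1\st{b}{\to}A$ with $G_1\in\Gprj\La$. The map $\pi b$ factors through the cokernel of $a$. So it can be written as $G_1\st{c}{\to}G_2\st{d}{\to}B$ with $G_2\in\Gprj\La$ and $ca=0$. Choose a surjection $q:P\to G_2$ with $P\in\prj\La$, and $r:P\to A$ with $\pi r=dq$. The kernel $G_3$ of $(c\ \ q):G_1\oplus P\to G_2$ lies in $\Gprj\La$. The map $(b\ \ r)$ sends $G_3$ into $Y$, and $a$ induces a map $F\to G_3$. Their composite is $f$.
\end{proof}

For the finitistic dimension we use the left adjoint of the syzygy functor, which also underlies the delooping level of G\'elinas \cite{Ge}. For $A\in\mmod\La$, let $\mho A$ be the cokernel of a left $\prj\La$-approximation of $A$. This defines an endofunctor of the stable category of $\mmod\La$, and
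\begin{equation}\label{Adj}
\sHom(\mho A,Y)\simeq\sHom(A,\Om Y);
\end{equation}
see \cite{AR2}. The isomorphism holds for all $Y\in\Mod\La$, because every map from $A$ to a projective module factors through a finitely generated projective module.

\begin{lemma}\label{Mho}
If $A\in\CC$, then $\mho^nA\in\CC$.
\end{lemma}

\begin{proof}
For any module $Y$, a short exact sequence $0\to\Om Y\to P\to Y\to0$ with $P\in\prj\La$ gives injections
\[\sHom(A,Y)\to\Ext^1_\La(A,\Om Y)\quad\text{and}\quad\Ext^i_\La(A,Y)\to\Ext^{i+1}_\La(A,\Om Y)\quad(0<i<n).\]
Hence, for $B\in\CC$ and $0<j<n$, the group $\sHom(\mho^jA,B)\simeq\sHom(A,\Om^jB)$ embeds into $\Ext^{n-j}_\La(A,\Om^nB)=0$. So, for $0<j<n$, the left $\prj\La$-approximation of $\mho^jA$ is a left $\CC$-approximation. Its cokernel is $\mho^{j+1}A$. Now apply Lemma \ref{Approx}$(ii)$ with $X^0=\mho A$.
\end{proof}

\begin{proof}[Proof of Theorem 2$(3)$]
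Let $\CD_k$ be the additive closure of $\mho^{nk}M$ in the stable category. By Lemma \ref{Mho}, $\CD_0\supseteq\CD_1\supseteq\cdots$. Let $s$ be the least integer with $\CD_s=\CD_{s+1}$. Then $\CD_k=\CD_s$ for all $k\geq s$, and $\CD_s$ has at most $t-s$ indecomposable objects.

Assume first that $\CD_s=0$. By \eqref{Adj}, $\sHom(M,\Om^{ns}M)=0$. Since $\Om^{ns}M\in\add M$, this module is projective, so $\pd M\leq ns\leq nt$. Every simple module has a $\CC$-resolution, so the global dimension of $\La$ is finite. It is therefore equal to $\pd D\La$, which is at most $nt$.

Assume now that $\CD_s\neq0$, so that $s\leq t-1$. Let $X\in\Mod\La$ have finite projective dimension, and let $j\geq0$. For large $k$ we have $\sHom(\mho^{nk}M,\Om^jX)\simeq\sHom(M,\Om^{nk+j}X)=0$. As $\CD_k=\CD_s$, it follows that
\[\sHom(M,\Om^{ns+j}X)\simeq\sHom(\mho^{ns}M,\Om^jX)=0.\]
So every surjection from a projective module onto $\Om^{ns+j}X$ is a right $\Add M$-approximation. By Lemma \ref{Big} and the dual of Lemma \ref{Approx}$(ii)$, $\Om^{ns+n-1}X\in\Add M$. The approximation of this module then splits, so the module is projective. Hence $\pd X\leq ns+n-1<nt$.

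In both cases $\Findim\La\leq nt$. The $\La^{\op}$-module $DM$ is $n\Z$-cluster tilting and also has $t$ non-projective indecomposable summands, since $\La$ has equally many indecomposable projective and injective modules. So $\Findim\La^{\op}\leq nt$ as well.
\end{proof}

\begin{proof}[Proof of Theorem 2$(4)$]
Let $X\in\mmod\La$ satisfy $\Ext^i_\La(X,X\oplus\La)=0$ for all $i>0$. We have to show that $X$ is projective. By $(1)$, $X$ is Gorenstein projective. By Theorem 1 it has a resolution $0\to G_{n-1}\to\cdots\to G_0\to X\to0$ with $G_i\in\CC\cap\Gprj\La$. By Lemma \ref{Periodic}, each $G_i$ is a direct sum of projective and periodic modules. Thus, for $S=\La/\rad\La$, the numbers
\[\dim\Ext^j_\La(X,S)\leq\sum_{i=0}^{n-1}\dim\Ext^{j-i}_\La(G_i,S)\]
are bounded independently of $j$. So the syzygies $\Om^jX$ in the minimal projective resolution of $X$ have bounded dimension. Moreover, $\Ext^1_\La(\Om^jX,\Om^jX)\simeq\Ext^1_\La(X,X)=0$, because $\Om$ is an autoequivalence of $\sGprj\La$.

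In each dimension there are only finitely many isomorphism classes of modules $Y$ with $\Ext^1_\La(Y,Y)=0$. Over an algebraically closed field this holds because such modules have open orbits in the module variety, by Voigt's lemma \cite{Ga}. The general case follows by extension of scalars and the Noether-Deuring theorem. Hence $\Om^aX\simeq\Om^bX$ for some $a<b$, and so $X\simeq\Om^{b-a}X$ in $\sGprj\La$. By Lemma \ref{FF},
\[\sHom(X,X)\simeq\sHom(\Om^{b-a}X,X)\simeq\Ext^{b-a}_\La(X,X)=0.\]
Therefore $X$ is projective.
\end{proof}

\section{Observations}
We finish with three examples, all over a field $k$. The first shows that Theorem 1 has content beyond the Iwanaga-Gorenstein case, and how it can be used to classify Gorenstein projective modules.

\begin{example}
Let $\La$ be the $n$-Nakayama algebra of Jasso and K\"ulshammer \cite{JK} with $3$-periodic Kupisch series given by $\ell_z=2n+3$ for $z\equiv2\pmod3$ and $\ell_z=2n+4$ otherwise. Put $f(z)=z-\ell_z-n+1$. Thus $f(z)=z-3n-2$ if $z\equiv2\pmod 3$, and $f(z)=z-3n-3$ otherwise. The function $f$ is non-decreasing, and $f(z-1)=f(z)$ exactly when $3\mid z$.

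We use the following facts from \cite{JK}, in the coordinates of \cite[Subsection 2.3]{X}. The algebra $\La$ has an $n\Z$-cluster tilting subcategory $\CC$ whose indecomposable objects $M(x)$ are indexed by the sequences of integers $x=(x_0<\cdots<x_n)$ with $f(x_n)\leq x_0$, up to simultaneous translation by $3$. Morphism and extension groups are the direct sums, over these translations, of the corresponding groups in a Galois covering. In the covering, the following hold.
\begin{itemize}
\item $\Hom(M(x),M(y))$ is one-dimensional if $x_0\leq y_0<x_1\leq y_1<\cdots<x_n\leq y_n$, written $x\preccurlyeq y$, and is zero otherwise. A composite of non-zero maps $M(x)\to M(y)\to M(z)$ is non-zero exactly when $x\preccurlyeq z$.
\item $M(x)$ is projective if and only if $x_0=f(x_n)$. Otherwise $\Om^nM(x)=M(x')$, where $x'=(f(x_n),x_0,\ldots,x_{n-1})$, and the $n$-th projective in the resolution of $M(x)$ is $M(f(x_n),x_0,\ldots,x_{n-2},x_n)$.
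\end{itemize}
So, for non-projective $M(x)$ and projective $M(y)$, we have $\Ext^n(M(x),M(y))\neq0$ if and only if $x'\preccurlyeq y$ and $y_n<x_n$. These conditions imply $f(x_n)\leq y_0=f(y_n)\leq f(x_n-1)$, and hence $3\mid x_n$. Conversely, if $3\mid x_n$, they hold for $y=(f(x_n),x_0,\ldots,x_{n-2},x_n-1)$. Therefore
\[\Ext^n_\La(M(x),\La)\neq0\iff3\mid x_n.\]

The modules $H=M(0,3,\ldots,3n)$ and $G=M(1,4,\ldots,3n+1)$ are non-projective and are fixed by $\Om^n$. We have $\Ext^{in}_\La(H,\La)\neq0$ for all $i>0$, so $\La$ is not Iwanaga-Gorenstein. On the other hand, $G$ is Gorenstein projective by Lemma \ref{Tower}, and $\End_\La(G)=k$.

Let $M(x)$ be any non-projective Gorenstein projective module in $\CC$. Looking at its iterated $n$-th syzygies, we see that no $x_i$ and no $f(x_i)$ is divisible by $3$. So all $x_i\equiv1\pmod3$, and then $x_0>f(x_n)$ forces $M(x)\simeq G$. Hence $\nGprj\CC=\add(\La\oplus G)$.

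By Theorem 1, $G$ is an $n\Z$-cluster tilting object of $\sGprj\La$. The object $U=G\oplus\Om G\oplus\cdots\oplus\Om^{n-1}G$ satisfies $\Om U\simeq U$ and has stable endomorphism ring $k^n$. So a minimal right $\add U$-approximation of an object of $\sGprj\La$ induces a bijection under $\sHom(U,-)$, and its cone $Z$ satisfies $\sHom(U,Z)=0$. Since $G$ is cluster tilting, $Z=0$. Thus $\La$ has exactly $n$ non-projective indecomposable Gorenstein projective modules, namely $G,\Om G,\ldots,\Om^{n-1}G$.
\end{example}

The second example shows that `$n\Z$' cannot be weakened to `$n$' in Theorem 1, even for Iwanaga-Gorenstein algebras.

\begin{example}
Let $\La$ be the Nakayama algebra with simple modules $S_b$, $b\in\Z/13\Z$, in which the projective cover of $S_b$ has composition factors $S_b,S_{b-1},S_{b-2}$ for $b\neq0$, and $S_0,S_{12}$ for $b=0$. Let $L_b$ be the indecomposable module of length two with top $S_b$. Then $L_0$ is projective, and the indecomposable modules of length three are projective-injective. We have $\Om S_0=S_{12}$, while $\Om S_b=L_{b-1}$ and $\Om L_b=S_{b-2}$ for $b\neq0$. The non-zero first extension groups between indecomposable modules are $\Ext^1(S_b,S_{b-1})$ for all $b$, and
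\[\Ext^1(S_b,L_{b-1}),\qquad\Ext^1(L_b,S_{b-2}),\qquad\Ext^1(L_b,L_{b-1})\qquad(b\neq0).\]
Put
\[M=\La\oplus\bigoplus_{b\in\{2,4,7,9,12\}}S_b\ \oplus\bigoplus_{b\in\{2,5,7,10,12\}}L_b.\]
The indecomposable modules outside $\add M$ are the $S_b$ with $b\in\{0,1,3,5,6,8,10,11\}$ and the $L_b$ with $b\in\{1,3,4,6,8,9,11\}$. By the list above, they are exactly the indecomposables $X$ with $\Ext^1(X,M)\neq0$, and also exactly those with $\Ext^1(M,X)\neq0$. So $M$ is a $2$-cluster tilting module.

The syzygy functor has the cycle
\[S_0\mapsto S_{12}\mapsto L_{11}\mapsto S_9\mapsto L_8\mapsto S_6\mapsto L_5\mapsto S_3\mapsto L_2\mapsto S_0\]
of length nine. It acts on the remaining non-projective indecomposables by
\[L_{12}\mapsto S_{10}\mapsto L_9\mapsto S_7\mapsto L_6\mapsto S_4\mapsto L_3\mapsto S_1\mapsto L_0,\]
\[S_{11}\mapsto L_{10}\mapsto S_8\mapsto L_7\mapsto S_5\mapsto L_4\mapsto S_2\mapsto L_1\mapsto S_{12}.\]
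The only indecomposables with $\Ext^1(X,\La)\neq0$ are $S_1$ and $L_1$. Hence the non-projective indecomposable Gorenstein projective modules are the nine modules on the cycle. Every eighth syzygy is Gorenstein projective, so $\La$ is Iwanaga-Gorenstein.

For $X$ and $Y$ on the cycle, $\Ext^1(X,Y)\neq0$ if and only if $Y=\Om X$. A $2$-cluster tilting subcategory of $\Gprj\La$ would therefore contain $X$ if and only if it did not contain $\Om X$. This is impossible on a cycle of odd length.
\end{example}

The last example shows that the bounds in Theorem 2 cannot be improved.

\begin{example}
Let $n,t\geq1$, and let $\La$ be the path algebra of a linearly oriented quiver of type $A_{nt+1}$ modulo the square of its radical. Number the simple modules $S_0,\ldots,S_{nt}$ so that $S_0$ is projective and $\Om S_b=S_{b-1}$ for $b>0$. All other indecomposable modules are projective-injective, and $\Ext^i(S_a,S_b)\neq0$ if and only if $i=a-b$. So $M=\La\oplus S_n\oplus S_{2n}\oplus\cdots\oplus S_{tn}$ is an $n\Z$-cluster tilting module with $t$ non-projective indecomposable summands. The module $S_{nt}$ has projective dimension $nt$. It satisfies $\Ext^i_\La(S_{nt},\La)=0$ for $1\leq i<nt$, but it is not Gorenstein projective.
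\end{example}

\begin{thebibliography}{99}

\bibitem{AHS} J. Asadollahi, R. Hafezi and S. Sadeghi, \emph{$n\Z$-Gorenstein cluster tilting subcategories}, arXiv:1907.12381.

\bibitem{AB} M. Auslander and M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. 94 (1969).

\bibitem{ABu} M. Auslander and R.-O. Buchweitz, \emph{The homological theory of maximal Cohen-Macaulay approximations}, M\'em. Soc. Math. France 38 (1989), 5--37.

\bibitem{AR1} M. Auslander and I. Reiten, \emph{Applications of contravariantly finite subcategories}, Adv. Math. 86 (1991), 111--152.

\bibitem{AR2} M. Auslander and I. Reiten, \emph{Syzygy modules for Noetherian rings}, J. Algebra 183 (1996), 167--185.

\bibitem{BK} A. Beligiannis and H. Krause, \emph{Thick subcategories and virtually Gorenstein algebras}, Illinois J. Math. 52 (2008), 551--562.

\bibitem{Bue} T. B\"uhler, \emph{Exact categories}, Expo. Math. 28 (2010), 1--69.

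\bibitem{EN} R. Ebrahimi and A. Nasr-Isfahani, \emph{Pure semisimple $n$-cluster tilting subcategories}, J. Algebra 549 (2020), 177--194.

\bibitem{Ga} P. Gabriel, \emph{Finite representation type is open}, Lecture Notes in Math. 488, Springer, 1975, 132--155.

\bibitem{GKO} C. Geiss, B. Keller and S. Oppermann, \emph{$n$-angulated categories}, J. Reine Angew. Math. 675 (2013), 101--120.

\bibitem{Ge} V. G\'elinas, \emph{The depth, the delooping level and the finitistic dimension}, Adv. Math. 394 (2022), 108052.

\bibitem{IT} K. Igusa and G. Todorov, \emph{On the finitistic global dimension conjecture for Artin algebras}, Fields Inst. Commun. 45 (2005), 201--204.

\bibitem{I} O. Iyama, \emph{Higher-dimensional Auslander-Reiten theory on maximal orthogonal subcategories}, Adv. Math. 210 (2007), 22--50.

\bibitem{I1} O. Iyama, \emph{Auslander correspondence}, Adv. Math. 210 (2007), 51--82.

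\bibitem{IJ} O. Iyama and G. Jasso, \emph{Higher Auslander correspondence for dualizing $R$-varieties}, Algebr. Represent. Theory 20 (2017), 335--354.

\bibitem{Ja} G. Jasso, \emph{$n$-abelian and $n$-exact categories}, Math. Z. 283 (2016), 703--759.

\bibitem{JK} G. Jasso and J. K\"ulshammer, \emph{Higher Nakayama algebras I: Construction}, Adv. Math. 351 (2019), 1139--1200.

\bibitem{KS} H. Krause and M. Saor\'in, \emph{On minimal approximations of modules}, Contemp. Math. 229 (1998), 227--236.

\bibitem{K} S. Kvamme, \emph{$d\Z$-cluster tilting subcategories of singularity categories}, Math. Z. 297 (2021), 803--825; arXiv:1808.03511.

\bibitem{Le} H. Lenzing, \emph{Homological transfer from finitely presented to infinite modules}, Lecture Notes in Math. 1006, Springer, 1983, 734--761.

\bibitem{Li} W. Li, \emph{Virtually Gorenstein Artin algebras are weakly Gorenstein}, arXiv:2608.10049.

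\bibitem{O1} OpenAI, \emph{An algebra of infinite little finitistic dimension}, preprint, 2026, github.com/openai/math.

\bibitem{O2} OpenAI, \emph{An explicit counterexample to the Auslander-Reiten conjecture}, preprint, 2026, github.com/openai/math.

\bibitem{RZ} C. M. Ringel and P. Zhang, \emph{Gorenstein-projective and semi-Gorenstein-projective modules}, Algebra Number Theory 14 (2020), 1--36.

\bibitem{X} W. Xing, \emph{Singularity categories of higher Nakayama algebras}, arXiv:2306.07006.

\bibitem{ZZ} X. Zhang and P. Zhou, \emph{The Auslander-Reiten conjecture for Igusa-Todorov algebras}, arXiv:2609.14453.

\end{thebibliography}

\end{document}
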